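\documentclass[reprint,amsmath,amssymb,aps,onecolumn]{revtex4-1}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\w}{\mathbf{w}}
\newcommand{\A}{\mathcal{A}}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{The exact depth of universal quantum walks on a cycle graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A discrete-time quantum walk (DTQW) on a cycle of $n$ sites, with a two-level coin that is adjustable at every site and step, can realize every unitary operation on its state space. Lin \emph{et al.} bounded the required number of steps by $2n^2-2n+1$, and rectangular interferometer meshes lower this bound to $2n$. Here we show that the exact number is $2n-1$. More generally, if $p$ coin states rest and $q$ coin states move, the walk is universal precisely when it has at least $1+\lceil (n-1)(p+q)/\min(p,q)\rceil$ steps. Sufficiency is proved by computing the topological degree of a family of ring-shaped circuits. Necessity follows from a time-delay inequality, which also applies to approximate implementations. As a consequence, for every even $N$, a ring of $N$ optical modes is universal with $N-1$ layers of nearest-neighbor couplers, the minimum for any connectivity. We further show that the phases of two-level coins can be fixed in advance without increasing the depth, and that arbitrary two-outcome measurements on the position space require exactly $n$ steps in the worst case.
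\end{abstract}

\maketitle

\section{Introduction}

Quantum walks \cite{Aharonov} build complicated dynamics from two simple ingredients, a local coin and a conditional shift. They support universal computation \cite{Childs} and general measurements \cite{Kurzynski}. With adjustable coins, a walk becomes a programmable processor. Each step costs time and adds loss, so a basic question is how many steps such a processor needs.

Lin, Li, Shao, Wang, and Wu \cite{Lin} studied this question for the discrete-time quantum walk (DTQW) on a cycle of $n$ sites, which they regarded as a quantum neural network. They proved that the walk realizes all of $\mathrm U(2n)$ and gave the bound $2n^2-2n+1$ on its depth.

Better bounds come from linear optics. An $N$-mode unitary is a product of $N(N-1)/2$ two-mode gates and output phases \cite{Reck}, and Clements \emph{et al.} arranged these gates in $N$ layers on a line \cite{Clements}. Using the compiler of Ref.~\cite{Brugiere}, Lammers \emph{et al.} showed that a DTQW with reflecting ends realizes any $N$-mode unitary in $N$ steps \cite{Lammers}. If the cycle is cut open, these results give the depth $2n$, which is the best earlier bound known to us. No scheme on an open chain can do better, since every second layer is one gate short.

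There are two indications that a further saving is possible. Recursive cosine-sine decompositions give $N-1$ layers when $N$ is a power of two, although they use long-range couplers \cite{Basani}. Also, every \emph{permutation} can be routed on an $N$-cycle in $N-1$ rounds of swaps, and rotations by one place need that many \cite{LiLuYang,He}. For general unitaries, however, a ring with $N-1$ layers has no spare parameter. The gates that close the ring must all be used, and the elimination schemes for a line do not use them.

In this work we determine the exact depth for every cycle length and every coin dimension, for shifts with two step sizes. We replace elimination by a mapping degree. The tools are classical: Bott--Samelson manifolds \cite{BottSamelson} and the fixed-point formula of Atiyah--Bott and Berline--Vergne \cite{ABBV}. A topological existence proof for a different unitary factorization was given in Ref.~\cite{IdelWolf}. Our main new step is a recursion that evaluates the degree of a ring circuit by erasing one mode at a time.

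The paper proceeds as follows. Section~\ref{sec:model} rewrites the walk as a circuit on a ring. Section~\ref{sec:main} gives the exact depth, and Sec.~\ref{sec:approx} bounds the savings available from approximation. Section~\ref{sec:lab} treats fixed phases and measurements. The longer proofs are in the appendices.

\section{Quantum walks on a cycle as ring circuits}\label{sec:model}

The position space has the basis $\{\ket{x}\}_{x=0}^{n-1}$ with $n\ge2$, and $\hat X\ket{x}=\ket{x+1 \bmod n}$. The coin space has the basis $\{\ket{c}\}_{c=0}^{d-1}$, where $d=p+q$ and $p,q\ge1$. The total dimension is $N=nd$. Let $\hat P_0$ project on the first $p$ coin states and $\hat P_1$ on the other $q$. The shift and the coin layers are
\begin{equation}
\hat S=\hat P_0\otimes\hat X^{\delta_0}+\hat P_1\otimes\hat X^{\delta_1},
\qquad
\hat C^{(t)}=\sum_{x=0}^{n-1}\hat c^{(t)}_x\otimes\ket{x}\bra{x},
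\end{equation}
with arbitrary $\hat c_x^{(t)}\in\mathrm U(d)$ and with $\gcd(\delta_1-\delta_0,n)=1$. A walk of $T$ steps implements
\begin{equation}
\hat U_T=\hat S\hat C^{(T-1)}\cdots\hat S\hat C^{(1)}\hat S\hat C^{(0)} .
\end{equation}
We call the $T$-step walk \emph{universal} if $\hat U_T$ ranges over all of $\mathrm U(N)$. The model of Ref.~\cite{Lin} is the case $p=q=1$.

We may name the two groups of coin states so that $q\le p$. The translation $\hat X$ commutes with $\hat S$ and conjugates coin layers into coin layers. Hence a factor $\hat X^{T\delta_0}$ can be pulled out of $\hat U_T$ without affecting universality. Relabeling the sites then turns $\hat X^{\delta_1-\delta_0}$ into $\hat X$. From now on we therefore use the \emph{standard form}
\begin{equation}
\delta_0=0,\qquad \delta_1=1,\qquad q\le p .
\end{equation}

Give $\ket{c,x}$ the mode number $j=xd+c+1$, read modulo $N$, and let $\hat R$ be the rotation $j\mapsto j+q$. The operators $\hat R$ and $\hat S$ send each basis state to the same site, so $\hat S\hat R^{-1}$ is a coin layer. Absorbing it into the coins gives
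\begin{equation}\label{eq:blocks}
\hat U_T=\hat S\hat R^{s}\,\hat B_s\cdots\hat B_1\hat B_0,\qquad s=T-1 .
\end{equation}
Here $\hat B_t$ is $\hat R^{-t}$ times an arbitrary coin layer times $\hat R^{t}$. It is thus an arbitrary block-diagonal unitary for the blocks
\begin{equation}\label{eq:block}
\{j:\ (z-1)d-tq<j\le zd-tq\},\qquad z=1,\dots,n .
\end{equation}
For $d=2$ this is a brickwork circuit on a ring. Its layers alternate between the pairs $(1,2),(3,4),\dots$ and the pairs $(2,3),\dots,(N,1)$. The corresponding identification on a line appears in Ref.~\cite{Lammers}.

\section{Universality and exact depth of the walk}\label{sec:main}

Our main result is the following theorem. Two realizations of an operator are called equivalent if they differ only by diagonal phases passed between consecutive layers.

\begin{thm}\label{thm:main}
The $T$-step DTQW on the $n$-cycle is universal if and only if
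\begin{equation}\label{eq:main}
T\ \ge\ T_*=1+\left\lceil\frac{(n-1)(p+q)}{\min(p,q)}\right\rceil .
\end{equation}
For a two-level coin, $T_*=2n-1$. In that case Haar-almost every unitary has no realization with fewer than $2n-1$ steps, and has at least $n!$ inequivalent realizations with $2n-1$ steps.
\end{thm}

Necessity is a special case of Theorem~\ref{thm:approx} below. For sufficiency, we find a family of universal ring circuits and fit one of them into the blocks (\ref{eq:block}). We now describe this family.

A \emph{word} $\w=(i_1,\dots,i_m)$ with letters in $\mathbb Z_N$ specifies a circuit whose $k$th gate $\hat g_k$ is an arbitrary unitary on the modes $i_k,i_k+1$. For $N=1$ only the empty word is allowed. Unroll the ring to $\mathbb Z$, and let the letter $i$ swap the positions $j,j+1$ for all $j\equiv i \pmod N$. The trajectory starting at $j$ is the \emph{strand} $j$. We write $v(j)$ for its endpoint and call $v(j)-j$ its \emph{displacement}. The word is \emph{reduced} if no two strands cross twice.

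A \emph{frame} is an ordered $N$-tuple of mutually orthogonal lines in $\mathbb C^N$. Frames form the flag manifold $F$, of real dimension $N(N-1)$. Let $M_\w$ consist of all sequences of frames $L^{(0)},\dots,L^{(m)}$ such that $L^{(0)}$ is the coordinate frame and $L^{(k)}$ agrees with $L^{(k-1)}$ outside the places $i_k,i_k+1$. These are exactly the sequences given by the columns of $\hat g_1^\dagger\cdots\hat g_k^\dagger$, so $M_\w$ describes the gates modulo phases. It is an iterated $\mathbb{CP}^1$ bundle, hence a closed orientable manifold of dimension $2m$.

Let $\mu:M_\w\to F$ return the last frame. When $m=\binom N2$, this map has a degree, which we denote by $\deg\w$. A map of nonzero degree is onto. In that case the column frame of every unitary $\hat V^\dagger$ is attained, and so
\begin{equation}\label{eq:factor}
\hat V=\hat D\,\hat g_m\cdots\hat g_1
\end{equation}
for suitable gates and a diagonal unitary $\hat D$.

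Finally, an \emph{arc diagram} $\A$ of period $N$ is a family of disjoint pairs $a<b$ of integers, drawn as arcs above the line. We require that it is invariant under translation by $N$, that it has $\lfloor N/2\rfloor$ arcs per period, that no two arcs cross, and that no unpaired integer lies beneath an arc. Define an involution $v_\A$ of $\mathbb Z$ by
\begin{equation}\label{eq:vA}
v_\A(a)=b-N,\qquad v_\A(b)=a+N\qquad\text{for each arc }a<b,
\end{equation}
with the unpaired integers fixed.

\begin{thm}\label{thm:degree}
Let $\w$ be a reduced word with endpoint map $v_\A$. Then $\w$ has $\binom N2$ letters, and
\begin{equation}\label{eq:hook}
|\deg\w|=\frac{\lfloor N/2\rfloor!}{\prod_{(a,b)}\frac{b-a+1}{2}}\ \ge 1,
\end{equation}
where the product runs over the arcs of one period. In particular, every $\hat V\in\mathrm U(N)$ has a factorization (\ref{eq:factor}) along $\w$.
\end{thm}

Theorem~\ref{thm:degree} is proved in Appendix~\ref{app:degree}, and Theorem~\ref{thm:main} is deduced in Appendix~\ref{app:main}.

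As a first example, take the fully nested arcs $(0,1),(-1,2),\dots$. Then $v_\A$ reverses $1,\dots,N$ and the degree is one. This recovers the meshes of Refs.~\cite{Reck,Clements}. At the other extreme, the unnested arcs $(0,1),(2,3),\dots$ with $N=2n$ give the ring brickwork with $2n-1$ layers, of degree $\pm n!$. For $n=2$ its layers act on
\begin{equation}
(1,2)(3,4),\qquad (2,3)(4,1),\qquad (1,2)(3,4).
\end{equation}
This is the cosine-sine decomposition of $\mathrm U(4)$, and the two realizations correspond to the two orderings of its angles.

A layer of two-mode gates on $N$ modes contributes at most $N$ real parameters, whichever pairs it couples, and the output phases contribute $N$ more. Since $\dim\mathrm U(N)=N^2$, we obtain the following statement.

\begin{cor}
For every even $N$, the least depth of a universal $N$-mode interferometer made of two-mode gates is $N-1$. It is attained with nearest-neighbor gates on a ring.
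\end{cor}

For unbalanced coins, counting parameters does not predict $T_*$. Consecutive layers share a subgroup $[\mathrm U(p)\times\mathrm U(q)]^n$, so the count only gives $T\ge1+(n-1)d^2/(2pq)$. For $p=2$ and $q=1$ this is about $9n/4$, whereas $T_*=3n-2$.

\section{Limits on saving steps by approximation}\label{sec:approx}

Reference~\cite{Lin} trains the coins by gradient descent and measures the error with the distance
\begin{equation}\label{eq:dist}
\varepsilon=\sqrt{1-\bigl|\mathrm{tr}(\hat V^\dagger\hat U_T)/N\bigr|^2}.
\end{equation}
One may hope that a small error allows a much shorter walk. The next theorem rules this out in the worst case, for any training method.

\begin{thm}\label{thm:approx}
Consider the standard form and the target $\hat V=\hat S\hat X^{-1}$. If a $T$-step walk is at distance $\varepsilon<1$ from $\hat V$, then
\begin{equation}\label{eq:approx}
T-1\ \ge\ \frac{n-1}{q/d+2\varepsilon/\sqrt{1-\varepsilon^2}} .
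\end{equation}
\end{thm}

Apart from the last shift, this target moves every state one site backward, which takes at least $n-1$ forward hops. Each shift moves only a fraction $q/d$ of the states. Appendix~\ref{app:approx} shows that interference cannot evade this count. At $\varepsilon=0$ the bound is exactly $T\ge T_*$. For a fixed coin, a small error saves at most a fraction $O(\varepsilon)$ of the depth, up to rounding.

\section{Fixed phases and measurements}\label{sec:lab}

In this section the coin has two levels.

\subsection{Coins with fixed phases}

It was observed numerically in Ref.~\cite{Lin} that the overall phases of the single-site coins need not be trained. This holds exactly, and at the optimal depth.

\begin{cor}
Fix arbitrary real numbers $a_x^{(t)}$ and require $\hat c_x^{(t)}\in e^{ia_x^{(t)}}\mathrm{SU}(2)$. The walk with $2n-1$ steps still realizes every unitary up to a global phase.
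\end{cor}

\begin{proof}
The restriction prescribes the determinant of each block in Eq.~(\ref{eq:blocks}), and hence $\det\hat U_T$. Multiply the target by a phase so that it has this determinant, and realize it with unrestricted coins. Write each layer as a diagonal unitary times a layer with the prescribed block determinants. Conjugation by a diagonal unitary preserves these determinants. All the diagonal factors can therefore be collected between $\hat B_1$ and $\hat B_0$, where their product has determinant one. Such a matrix is a product of factors $\mathrm{diag}(e^{i\varphi_j},e^{-i\varphi_j})$ on the pairs $(j,j+1)$, $1\le j<N$. Absorb those with odd $j$ into $\hat B_0$ and the others into $\hat B_1$.
\end{proof}

\subsection{Two-outcome measurements}

As in Ref.~\cite{Lin}, prepare the coin in $\ket0$, run the walk, and measure the coin. This performs a positive-operator-valued measure (POVM) on the position space, with effects $\hat E_c=\hat M_c^\dagger\hat M_c$ and $\hat M_c=\bra c\hat U_T\ket0$. If the operators $\hat M_c$ are prescribed, $2n-1$ steps suffice by Theorem~\ref{thm:main}. If only the effects are prescribed, about half as many are needed.

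\begin{thm}\label{thm:povm}
The $T$-step walk implements every two-outcome POVM on the position space if and only if $T\ge n$. Moreover, any $n$-dimensional subspace of the total space can be mapped onto $\ket0\otimes\mathbb C^n$ in $n$ steps.
\end{thm}

The proof, in Appendix~\ref{app:povm}, finds a basis of the subspace that stays orthogonal when each vector is cut open at a different point of the cycle. The walk then contracts all these vectors simultaneously.

\section{Conclusion}

We have determined the depth at which the DTQW on a cycle becomes universal. For a two-level coin it is $2n-1$, compared with $2n^2-2n+1$ in Ref.~\cite{Lin} and $2n$ from rectangular meshes. Equation~(\ref{eq:main}) gives it for all coin dimensions. We also obtained a lower bound for approximate implementations and the exact depth for two-outcome POVMs.

Our upper bounds are existence results. They do not provide an efficient algorithm for the optimal coins, whereas for a two-level coin one extra step permits the explicit methods of Refs.~\cite{Clements,Lammers}. Finding such an algorithm remains open. We also leave open the exact depth for shifts with three or more step sizes, for coins restricted to one rotation axis, and for measurements with prescribed operators $\hat M_c$.

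\appendix

\section{Proof of Theorem~\ref{thm:degree}}\label{app:degree}

The manifold $M_\w$ is a Bott--Samelson manifold of affine type $A$, and $\mu$ comes from the evaluation map of the affine flag variety (see, e.g., Ref.~\cite{Lee}). The proof below does not require that theory.

\subsection{A formula for the degree}

We use the following case of the localization formula \cite{ABBV}. Let a torus act with isolated fixed points on closed oriented manifolds $M$ and $F$ of equal dimension. Let $F$ be connected and $\mu:M\to F$ be smooth and equivariant. Then, for each fixed point $Q\in F$,
\begin{equation}\label{eq:ABBV}
\deg\mu=\sum_{P\text{ fixed},\ \mu(P)=Q}\frac{e(Q)}{e(P)},
\end{equation}
where $e$ is the product of the tangent weights. This is the formula $\int_M\alpha=\sum_P\alpha|_P/e(P)$, applied to the pullback of the equivariant class of the point $Q$. That class restricts to $e(Q)$ at $Q$ and to zero at the other fixed points.

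In our case the diagonal unitaries act on all lines of all frames. Let $\xi_1,\dots,\xi_N$ be the weights of the coordinate lines, and put $\xi_{j+N}=\xi_j$. Orient $F$ by identifying its tangent space with $\bigoplus_{1\le a<b\le N}\mathrm{Hom}(L_b,L_a)$. Orient the $k$th fiber of $M_\w$ by $\mathrm{Hom}(L^{(k)}_{i_k+1},L^{(k)}_{i_k})$.

At a fixed point of $M_\w$ all lines are coordinate lines, so each letter either swaps two lines or leaves them in place. We call such a choice a \emph{setting}. Put a pebble labeled $j$ at each position $j\in\mathbb Z$, and move the pebbles periodically according to the setting. Strands are the pebble trajectories of the setting in which every letter swaps. In every setting, the displacements of the pebbles of one period sum to zero.

Let $l_k$ and $r_k$ be the labels modulo $N$ at the positions $i_k$ and $i_k+1$ just after the $k$th letter. Write $\Delta(y_1,\dots,y_N)=\prod_{a<b}(y_a-y_b)$. For a word with $\binom N2$ letters and \emph{any} permutation $\sigma$ of $\mathbb Z_N$, Eq.~(\ref{eq:ABBV}) becomes
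\begin{equation}\label{eq:loc}
\deg\w=\Delta(\xi_{\sigma(1)},\dots,\xi_{\sigma(N)})\sum_{\text{settings}}\ \prod_{k}\frac1{\xi_{l_k}-\xi_{r_k}} .
\end{equation}
The sum runs over the settings that leave a pebble congruent to $\sigma(a)$ at each position $a$. We will choose $\sigma$ so that these settings are easy to describe.

\begin{lmm}\label{lmm:path}
Suppose that all strands of a reduced word have displacement at most $\beta$. Then a strand of displacement $\beta$ never moves left. In every setting, each pebble $j$ has displacement at most $\beta$. Equality holds exactly when $v(j)=j+\beta$ and the pebble follows strand $j$ throughout. The mirror statements hold for lower bounds.
\end{lmm}

\begin{proof}
If strand $j$ moves left, it is passed by a strand $k$ coming from its left. They cross only once, so $k<j$ and $v(k)>v(j)$. Then $k$ has a larger displacement than $j$. This proves the first claim.

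Let $r$ be the rightmost position currently occupied by the strands $k\le j$. A letter acting on $(r,r+1)$ increases $r$ by one. If a letter acts on $(r-1,r)$, the strand at $r-1$ also has $k\le j$, since otherwise two strands would cross for the second time. Thus $r$ never decreases, and pebble $j$ can never get beyond $r$. The pebble ends at a position at most $\max_{k\le j}v(k)\le j+\beta$, and equality requires $v(j)=j+\beta$.

In that case, by the first claim, no letter ever joins the current position of strand $j$ to its left neighbor. A pebble that leaves the strand therefore falls to its left and stays there.
\end{proof}

\subsection{Erasing a strand}

For $1\le j\le N$, let $\w\setminus j$ be obtained by erasing the strands $j+N\mathbb Z$ and all letters at which they cross other strands. Number the remaining starting points in increasing order, so that those in $\{1,\dots,N\}$ become $1,\dots,N-1$. Erased letters do not change the order of the remaining strands, and the new position numbers are carried through them unchanged. The result is a word on $N-1$ modes, and it is reduced if $\w$ is.

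\begin{lmm}\label{lmm:erase}
Let $\w$ be a reduced word on $N\ge2$ modes with displacements in $[-N,N-1]$. Put $J=\{1\le j\le N: v(j)=j+N-1\}$.
\begin{enumerate}
\item[(a)] For $j\in J$, the word $\w\setminus j$ has $N-1$ fewer letters, and its displacements lie in $[-(N-2),N-1]$. If the displacement $-N$ does not occur in $\w$, then strand $k$ acquires the displacement $-(N-2)$ exactly when $k\equiv j-1\pmod N$ and $v(k)=k-N+1$.
\item[(b)] If $\w$ has $\binom N2$ letters, then
\begin{equation}\label{eq:right}
\deg\w=\sum_{j\in J}(-1)^{j-1}\deg(\w\setminus j).
\end{equation}
\end{enumerate}
\end{lmm}

\begin{proof}
(a) By Lemma~\ref{lmm:path}, strand $j$ only moves right, so it meets exactly $N-1$ letters. The new displacement of another strand is its old displacement plus the number of erased strands that pass it. The erased strands end at $j-1+N\mathbb Z$. For $j<k<j+N$ we have $j-N<v(k)<j+2N-1$, which leaves three cases.
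\begin{itemize}
\item If $v(k)\ge j+N$, no erased strand passes $k$. The new displacement lies in $[1,N-1]$.
\item If $j\le v(k)\le j+N-2$, one erased strand passes $k$. The new displacement is $v(k)-k+1\in[-(N-2),N-2]$. The lower end is attained exactly for $k=j+N-1$ and $v(k)=j$.
\item If $v(k)\le j-2$, two erased strands pass $k$. The new displacement is $v(k)-k+2\in[-(N-2),-1]$. The lower end requires $v(k)-k=-N$.
\end{itemize}

(b) Use Eq.~(\ref{eq:loc}) with $\sigma(a)=a+1$. In a contributing setting every pebble has displacement congruent to $-1$ modulo $N$. By Lemma~\ref{lmm:path} this displacement is $-1$ or $N-1$. The sum over a period is zero, so exactly one pebble $j\in\{1,\dots,N\}$ has displacement $N-1$. By Lemma~\ref{lmm:path} again, $j\in J$ and this pebble follows its strand.

Fix $j\in J$. The letters off the strands $j+N\mathbb Z$ carry a setting of $\w\setminus j$. All other pebbles have displacement $-1$ in $\w$ exactly when this setting returns every pebble to its starting point. By (a) and Lemma~\ref{lmm:path}, a pebble displacement in $\w\setminus j$ that is divisible by $N-1$ is nonnegative. If all displacements are divisible by $N-1$, they must all vanish, since they sum to zero. So the settings in question are precisely those in Eq.~(\ref{eq:loc}) for $\w\setminus j$ and the identity permutation. Their total weight is
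\begin{equation}
\frac{\deg(\w\setminus j)}{\Delta_j},\qquad
\Delta_j=\Delta(\xi_1,\dots,\xi_{j-1},\xi_{j+1},\dots,\xi_N).
\end{equation}
In each of these settings, pebble $j$ makes $N-1$ swaps and overtakes the pebbles $j+1,\dots,j+N-1$. It thus meets each of them once, and the erased letters contribute the factor $1/\prod_{k\ne j}(\xi_k-\xi_j)$, with $1\le k\le N$. Finally,
\begin{equation}
\Delta(\xi_2,\dots,\xi_N,\xi_1)=(-1)^{N-1}\Delta(\xi_1,\dots,\xi_N)
=(-1)^{j-1}\Delta_j\prod_{k\ne j}(\xi_k-\xi_j).
\end{equation}
Multiplying these three factors and summing over $j$ gives Eq.~(\ref{eq:right}).
\end{proof}

Reflect the positions by $j\mapsto N+1-j$ and rename the weights accordingly. This changes the signs of $\binom N2$ factors in both the numerator and the denominator of Eq.~(\ref{eq:loc}), so it preserves the degree. The mirror form of Lemma~\ref{lmm:erase} therefore holds for displacements in $[-(N-1),N]$, with
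\begin{equation}\label{eq:left}
\deg\w=\sum_{1\le j\le N,\ v(j)=j-N+1}(-1)^{N-j}\deg(\w\setminus j).
\end{equation}

\subsection{Induction over arc diagrams}

Call an arc \emph{short} if its ends are adjacent. Every innermost arc is short. Let $\lambda(\A)$ be the number of orders in which the arcs can be deleted, each together with its translates, so that each is innermost when deleted. Clearly $\lambda(\A)\ge1$. Nesting makes the arcs of one period a forest, in which the subtree of $(a,b)$ has $(b-a+1)/2$ vertices. By the hook formula for forests \cite{Knuth}, the number of such orders is the factorial of the number of vertices divided by the product of the subtree sizes. Thus $\lambda(\A)$ is the fraction in Eq.~(\ref{eq:hook}).

Let $\nu(\A)$ be the number of arcs with both ends in $\{1,\dots,N\}$. We prove by induction that $\w$ has $\binom N2$ letters and that
\begin{equation}\label{eq:signed}
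\deg\w=(-1)^{(N-1)\nu(\A)}\lambda(\A).
\end{equation}

Every arc has $b-a<N$, because it neither meets nor crosses its translate. By Eq.~(\ref{eq:vA}), all displacements lie in $[-(N-1),N-1]$. The values $N-1$ and $-(N-1)$ are taken, for $N\ge2$, exactly at the right and left ends of the short arcs.

For $N=1$, both manifolds are points and the degree is one. For $N=2$, there is one short arc $(b-1,b)$ with $b\in\{1,2\}$. Lemma~\ref{lmm:erase} gives one letter and the degree $(-1)^{b-1}$, as required.

Let $N\ge3$, and let $(b-1,b)$ be a short arc with $1\le b\le N$. By Lemma~\ref{lmm:erase}(a), the mirror form of the lemma applies to the word $\w\setminus b$ on $N-1$ modes. Its only strands of displacement $-(N-2)$ are those that started at $b-1+N\mathbb Z$. Their new number is $b'=b-1$ if $b\ge2$, and $b'=N-1$ if $b=1$. Put $\w_b=(\w\setminus b)\setminus b'$. Let $\A_b$ be the diagram of period $N-2$ obtained by deleting the arc and its translates and renumbering in the same way.

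The word $\w_b$ has endpoint map $v_{\A_b}$. Indeed, the erased strands start and end on the same set $\{b-1,b\}+N\mathbb Z$, so the two maps agree up to an additive constant. Both have zero total displacement over a period, so this constant is zero. By induction, the number of letters of $\w$ is
\begin{equation}
\binom{N-2}{2}+(N-2)+(N-1)=\binom N2 .
\end{equation}
Equations~(\ref{eq:right}) and (\ref{eq:left}) now give
\begin{equation}
\deg\w=\sum_{b}(-1)^{b-1}(-1)^{N-1-b'}\deg\w_b ,
\end{equation}
where the sum runs over the short arcs of one period. If $b=1$, the sign is $+1$ and $\nu(\A_b)=\nu(\A)$. If $b\ge2$, the sign is $(-1)^{N-1}$ and $\nu(\A_b)=\nu(\A)-1$. By induction, every term therefore equals $(-1)^{(N-1)\nu(\A)}\lambda(\A_b)$. Since $\lambda(\A)=\sum_b\lambda(\A_b)$, this proves Eq.~(\ref{eq:signed}) and Theorem~\ref{thm:degree}. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

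Necessity is Theorem~\ref{thm:approx} with $\varepsilon=0$. Universality persists when a step is appended, so for sufficiency we take $s=T-1=\lceil(n-1)d/q\rceil$. We construct a word as in Theorem~\ref{thm:degree} whose gates fit into the layers $\hat B_0,\dots,\hat B_s$. The diagonal factor in Eq.~(\ref{eq:factor}) is then absorbed into $\hat B_s$.

\emph{The arc diagram.} Call the integers in $((z-1)d,zd]$ the cell $z$. For every $z$, draw the nested arcs $(zd+1-i,\,zd+i)$ with $1\le i\le\lfloor d/2\rfloor$. If $d$ is odd, also join the middle points of cells $1$ and $2$, of cells $3$ and $4$, and so on, leaving the middle point of cell $n$ unpaired when $n$ is odd. Repeat these extra arcs with period $N$.

This is an arc diagram $\A$ in which every arc joins adjacent cells. Hence $v=v_\A$ moves each right end $n-1$ cells to the right and each left end $n-1$ cells to the left. Every cell contains at least $\lfloor d/2\rfloor\ge q$ right ends.

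\emph{The word.} Place the key $v(j)$ at position $j$. For $t=0,\dots,s$, sort the keys increasingly inside each block (\ref{eq:block}), periodically, by swapping adjacent keys that are out of order. No pair is swapped twice, so these swaps form a reduced word. Its gates fit into the layers by construction. It remains to show that key $j$ finishes at position $j$, for then the endpoint map is $v$.

If $\kappa(j)$ denotes the current key at position $j$, then at all times
\begin{equation}\label{eq:balance}
\#\{j\le a:\kappa(j)>\theta\}-\#\{j>a:\kappa(j)\le\theta\}=a-\theta .
\end{equation}
Initially this holds for $a=\theta$ because $v$ is an involution. Increasing $a$ by one increases the left side by one, and adjacent swaps do not change it.

As in the zero-one principle for sorting networks \cite{Knuth}, we follow one threshold at a time. Fix an integer $x$ and put $\theta=xd-sq$, a block boundary of the last layer. The choice of $s$ gives
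\begin{equation}\label{eq:theta}
(x-n)d<\theta\le(x-n+1)d .
\end{equation}
Call a key \emph{large} if it exceeds $\theta$. Let $H_t(y)$ count the large keys at positions at most $yd-tq$ just before layer $t$. Sorting puts the large keys at the right end of their block, and the next boundary lies $q$ places from that end. Hence
\begin{equation}
H_{t+1}(y)=\max\{H_t(y-1),\,H_t(y)-q\},
\end{equation}
and so
\begin{equation}\label{eq:maxplus}
H_s(x)=\max_{0\le k\le s}\bigl[H_0(x-k)-(s-k)q\bigr].
\end{equation}

By Eq.~(\ref{eq:theta}), all keys that start to the right of cell $x$ are large. Equation~(\ref{eq:balance}) then gives $H_0(x)=sq$. If $k\le2n-2$, every right end in the cells $x-k+1,\dots,x$ carries a key belonging to cell $x-n+2$ or beyond, and this key is large. Thus $H_0(x-k)\le sq-kq$. If $k\ge2n-1$, the keys that start in the cells up to $x-k$ are at most $(x-n)d$, so $H_0(x-k)=0$. No term in Eq.~(\ref{eq:maxplus}) is positive, and therefore $H_s(x)=0$.

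By Eq.~(\ref{eq:balance}), just before the last layer the positions up to $\theta$ hold exactly the keys up to $\theta$. This is true at every block boundary of that layer. Each block therefore holds its own keys, and the last layer completes the sorting. Theorem~\ref{thm:degree} now gives universality.

\emph{The two-level coin.} Every element of $\mathrm U(2)$ is a diagonal unitary times a rotation with two real parameters. Moving all diagonal factors to the output parametrizes the $T$-step walks smoothly by $2nT+2n$ real numbers. For $T<2n-1$ this is less than $4n^2$, so these walks form a set of measure zero.

For $T=2n-1$ the word above has $n(2n-1)$ letters, and each of the $n(2n-1)$ blocks contributes at most one. So the word is the full brickwork, and the inequivalent realizations of a target form a fiber of $\mu$. All arcs are short, which gives $|\deg\mu|=n!$. By Sard's theorem almost every frame is a regular value, and a regular value has at least $|\deg\mu|$ preimages. \qed

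\section{Proof of Theorem~\ref{thm:approx}}\label{app:approx}

Put $s=T-1$ and $\tau=\mathrm{tr}/N$. Mark each hop with a complex variable $\zeta$:
\begin{equation}
\hat S(\zeta)=\hat P_0\otimes\hat I+\zeta\,\hat P_1\otimes\hat X,\qquad
\hat W(\zeta)=\hat C^{(s)}\hat S(\zeta)\cdots\hat S(\zeta)\hat C^{(0)} .
\end{equation}
Then $\hat V^\dagger\hat U_T=\hat X\hat W(1)$. Let $h(\zeta)=\tau(\hat X\hat W(\zeta))$. After changing a global phase we may assume $h(1)=f$, where $f=\sqrt{1-\varepsilon^2}>0$. We estimate $\mathrm{Re}\,h'(1)$ in two ways.

Every path from site $x$ to site $x-1$ has at least $n-1$ hops. Hence $s\ge1$ and $h(\zeta)=\zeta^{n-1}g(\zeta)$, where $g$ is a polynomial of degree at most $s$. Since $\hat W$ is unitary on the unit circle, $|g|\le1$ on the closed unit disk. Bernstein's inequality states that differentiation increases the supremum of a polynomial on this disk by at most a factor equal to its degree. Thus $|g''|\le s^2$, and for $0<\eta\le1$ Taylor's formula gives
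\begin{equation}
1\ge\mathrm{Re}\,g(1-\eta)\ge f-\eta\,\mathrm{Re}\,g'(1)-\tfrac12\eta^2s^2 .
\end{equation}
Use $1-f\le\varepsilon^2$ and take $\eta=\varepsilon/s$, or let $\eta\to0$ if $\varepsilon=0$. We find $\mathrm{Re}\,g'(1)\ge-\tfrac32s\varepsilon$, and hence
\begin{equation}\label{eq:low}
\mathrm{Re}\,h'(1)\ge(n-1)f-\tfrac32s\varepsilon .
\end{equation}

Next consider $\hat Q=\hat W(1)^\dagger\hat W'(1)$, the Wigner--Smith time-delay matrix \cite{Smith} of the walk. Since $\hat S'(1)=\hat S(\hat P_1\otimes\hat I)$, the product rule expresses $\hat Q$ as a sum of $s$ orthogonal projectors, each of rank $nq$. So $\tau(\hat Q)=sq/d$ and $\|\hat Q-s\hat I/2\|\le s/2$. Write $\hat X\hat W(1)=f\hat I+\hat Y$, where $\tau(\hat Y)=0$ and $\tau(\hat Y^\dagger\hat Y)=\varepsilon^2$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:up}
\mathrm{Re}\,h'(1)=\frac{fsq}{d}+\mathrm{Re}\,\tau\bigl(\hat Y(\hat Q-s\hat I/2)\bigr)\le\frac{fsq}{d}+\tfrac12s\varepsilon .
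\end{equation}
Equations~(\ref{eq:low}) and (\ref{eq:up}) yield $n-1\le s(q/d+2\varepsilon/f)$, which is Eq.~(\ref{eq:approx}). \qed

\section{Proof of Theorem~\ref{thm:povm}}\label{app:povm}

For distinct $i,j\in\mathbb Z_n$, let $\hat\Lambda_{ij}$ project on the states at the sites $j,j+1,\dots,i-1$, taken cyclically. The following lemma uses a polynomial coefficient in the manner of the Alon--Tarsi criterion \cite{AlonTarsi}; related problems of choosing orthogonal vectors from subspaces are studied in Ref.~\cite{Chawin}.

\begin{lmm}\label{lmm:basis}
Every $n$-dimensional subspace $\mathcal E\subset\mathbb C^2\otimes\mathbb C^n$ contains unit vectors $\ket{\phi_i}$, $i\in\mathbb Z_n$, such that $\bra{\phi_i}\hat\Lambda_{ij}\ket{\phi_j}=0$ for all ordered pairs $i\ne j$.
\end{lmm}

\begin{proof}
Let $\mathcal L_i$ be the tautological line bundle of the $i$th factor of $\mathbb P(\mathcal E)^n$, and let $y_i=c_1(\mathcal L_i^*)$. The cohomology ring is $\mathbb Z[y_1,\dots,y_n]/(y_1^n,\dots,y_n^n)$. The form $\bra{\phi_i}\hat\Lambda_{ij}\ket{\phi_j}$ is antilinear in $\phi_i$ and linear in $\phi_j$. It is therefore a continuous section of a line bundle with first Chern class $y_j-y_i$. The direct sum of these bundles has top Chern class
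\begin{equation}
\prod_{i\ne j}(y_j-y_i)=\pm\Delta(y_1,\dots,y_n)^2=\pm\, n!\prod_iy_i^{n-1}.
\end{equation}
The last equality is a case of Dyson's constant term \cite{Dyson}. To check it, pair each of the $n!$ terms of $\Delta$ with the term having the complementary exponents. Every such product has the sign of the order-reversing permutation. Since the top Chern class is nonzero, every section of the direct sum vanishes somewhere.
\end{proof}

Unroll the cycle to an infinite line. For each $i\in\mathbb Z$, let $\psi_i$ be the copy of $\phi_{i\bmod n}$ placed on the sites $i,\dots,i+n-1$. For $i<j<i+n$, the inner product of $\psi_i$ and $\psi_j$ is $\bra{\phi_i}\hat\Lambda_{ij}\ket{\phi_j}=0$. For $j\ge i+n$ the supports are disjoint. Hence the $\psi_i$ are orthonormal.

We choose $n$-periodic coins so that, after $t\le n-1$ steps, each $\psi_i$ is supported on the sites $i+t,\dots,i+n-1$. Suppose this holds for some $t<n-1$. The intervals of the two distinct vectors $\psi_{x-t}$ and $\psi_{x-n+1}$ meet only at $x$, which is the left end of the first and the right end of the second. Their coin components at $x$ are therefore orthogonal. Choose $\hat c_x^{(t)}$ to send the first into $\mathbb C\ket1$ and the second into $\mathbb C\ket0$. This can be done periodically, since $\psi_{i+n}$ is a translate of $\psi_i$. The shift then advances every left end and leaves every right end in place.

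After $n-1$ steps, $\psi_i$ occupies only the site $i+n-1$, and one more step turns its coin into $\ket0$. Folding the line onto the cycle commutes with a periodic walk. The resulting $\hat U_n$ thus sends $\ket{\phi_i}$ to $\ket{0,i-1}$, and maps $\mathcal E$ onto $\ket0\otimes\mathbb C^n$.

Given a POVM $\{\hat E_0,\hat E_1\}$, take for $\mathcal E$ the range of the rank-$n$ projector
\begin{equation}
\hat\Pi=\begin{bmatrix}\hat E_0&\sqrt{\hat E_0\hat E_1}\\ \sqrt{\hat E_0\hat E_1}&\hat E_1\end{bmatrix},
\end{equation}
written in blocks indexed by the coin. Then $\hat U_n^\dagger(\ket0\bra0\otimes\hat I)\hat U_n=\hat\Pi$, and the upper left block reads $\hat M_0^\dagger\hat M_0=\hat E_0$. Further steps with identity coins do not change the effects.

Conversely, let $\hat E_0=\ket\chi\bra\chi$, where $\ket\chi$ is the uniform superposition of all sites. If $\hat M_0^\dagger\hat M_0=\hat E_0$, some row of $\hat M_0$ is a nonzero multiple of $\bra\chi$ and so has $n$ nonzero entries. But the output $\ket{0,x}$ can be reached only from the sites $x-T+1,\dots,x$. Hence $T\ge n$. \qed

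\begin{thebibliography}{99}
\bibitem{Aharonov} Y. Aharonov, L. Davidovich, and N. Zagury, Phys. Rev. A \textbf{48}, 1687 (1993).
\bibitem{Childs} A. M. Childs, Phys. Rev. Lett. \textbf{102}, 180501 (2009); N. B. Lovett \emph{et al.}, Phys. Rev. A \textbf{81}, 042330 (2010).
\bibitem{Kurzynski} P. Kurzy\'nski and A. W\'ojcik, Phys. Rev. Lett. \textbf{110}, 200404 (2013).
\bibitem{Lin} J.-Y. Lin, X.-Y. Li, Y.-H. Shao, W. Wang, and S. Wu, \emph{Implementing arbitrary quantum operations via quantum walks on a cycle graph}, arXiv:2210.14450.
\bibitem{Reck} M. Reck, A. Zeilinger, H. J. Bernstein, and P. Bertani, Phys. Rev. Lett. \textbf{73}, 58 (1994).
\bibitem{Clements} W. R. Clements, P. C. Humphreys, B. J. Metcalf, W. S. Kolthammer, and I. A. Walmsley, Optica \textbf{3}, 1460 (2016).
\bibitem{Brugiere} T. Goubault de Brugi\`ere \emph{et al.}, \emph{New designs of linear optical interferometers with minimal depth and component count}, preprint (2025).
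\bibitem{Lammers} J. Lammers, L. Ares, F. Pegoraro, P. Held, B. Brecht, J. Sperling, and C. Silberhorn, \emph{Resource-efficient universal photonic processor based on time-multiplexed hybrid architectures}, arXiv:2509.22521.
\bibitem{Basani} J. R. Basani, S. K. Vadlamani, S. Bandyopadhyay, D. R. Englund, and R. Hamerly, \emph{A self-similar sine-cosine fractal architecture for multiport interferometers}, arXiv:2209.03335.
\bibitem{LiLuYang} W.-T. Li, L. Lu, and Y. Yang, SIAM J. Discrete Math. \textbf{24}, 1482 (2010).
\bibitem{He} J. He, L. A. Valentin, X. Yin, and G. Yu, Electron. J. Combin. \textbf{23}(3), P3.47 (2016).
\bibitem{BottSamelson} R. Bott and H. Samelson, Amer. J. Math. \textbf{80}, 964 (1958).
\bibitem{ABBV} M. F. Atiyah and R. Bott, Topology \textbf{23}, 1 (1984); N. Berline and M. Vergne, C. R. Acad. Sci. Paris S\'er. I \textbf{295}, 539 (1982).
\bibitem{IdelWolf} M. Idel and M. M. Wolf, Linear Algebra Appl. \textbf{471}, 76 (2015).
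\bibitem{Lee} S. J. Lee, \emph{Combinatorial description of the cohomology of the affine flag variety}, arXiv:1506.02390.
\bibitem{Knuth} D. E. Knuth, \emph{The Art of Computer Programming}, Vol.~3, 2nd ed. (Addison-Wesley, 1998), Secs.~5.1.4 and 5.3.4.
\bibitem{Smith} F. T. Smith, Phys. Rev. \textbf{118}, 349 (1960).
\bibitem{AlonTarsi} N. Alon and M. Tarsi, Combinatorica \textbf{12}, 125 (1992).
\bibitem{Chawin} D. Chawin and I. Haviv, \emph{On the subspace choosability in graphs}, arXiv:2110.00983.
\bibitem{Dyson} F. J. Dyson, J. Math. Phys. \textbf{3}, 140 (1962).
\end{thebibliography}

\end{document}
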